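\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\DeclareMathOperator{\rk}{rank}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Tor}{Tor}
\newcommand{\fr}[1]{k\langle #1\rangle}
\newcommand{\LL}{\mathbb L}
\newtheorem{definition}{Definition}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}[prop]{Theorem}
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\newcommand{\proof}{\noindent{\bf Proof.} }
\newcommand{\remark}{\noindent{\bf Remark.} }
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}
\title{Hilbert series and subalgebras\\ of finitely presented graded algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Throughout, $k$ is a field of characteristic $p\ge 0$. An {\it algebra} is an associative graded $k$--algebra $A=k\oplus A_1\oplus A_2\oplus\dots$ with finite-dimensional components, and $A(t)=\sum \dim A_n\,t^n$ is its Hilbert series. Homomorphisms preserve degrees. An algebra is {\it quadratic} if it is given by finitely many generators of degree one and relations of degree two.

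We consider two questions. Which power series are Hilbert series of finitely presented algebras? Which algebras occur inside finitely presented ones?

The first question underlies Piontkovsky's study~\cite{P} of the connection between relations and growth. The Golod--Shafarevich inequality~\cite{GS} gives a necessary condition. Govorov~\cite{Go1} proved that finitely many monomial relations give a rational series, and conjectured the same for arbitrary relations. Shearer~\cite{Sh} disproved this. Anick~\cite{An2} then disproved the analogous conjectures for the Poincar\'e series of loop spaces and local rings, and Anick and Gulliksen~\cite{AG} showed that the three kinds of series agree up to rational transformations.

Many special series have been realized since, among them series attached to Diophantine equations~\cite{An3} and to certain context-free languages~\cite{LP}. The coefficients are primitive recursive~\cite{JS} and $\#P$--hard to compute~\cite{An4}. Questions about the radius of convergence can be undecidable~\cite{P}; for recent work on the possible radii see~\cite{R1,R2}. As far as we know, no description of the whole class has been given.

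We describe it up to a rational summand. A {\it counting function} is the number of accepting computations of a nondeterministic Turing machine that always halts and uses space linear in the length of its input. We call an exponentially bounded sequence of integers $c_n$ {\it admissible} if there are counting functions $N_1,N_2$ such that
$$
c_n\ge j\quad\Longleftrightarrow\quad N_1(n,j)=N_2(n,j)\ \mbox{ in } k,
$$
where $n$ is written in unary and $j$ in binary. Our main result (Theorem~\ref{main}) is that {\it $\sum c_nt^n$ differs by a rational function from the Hilbert series of a finitely presented algebra if and only if $(c_n)$ is admissible.} In that case, for every large integer $g$ there is a quadratic algebra with
$$
\dim A_n=g^{n+1}+c_n\qquad\mbox{for all } n\ge1 .
$$

For example, $c_n$ may be any exponentially bounded sequence computable in space $O(n)$, such as the $n$th prime or the number of self-avoiding walks of length $n$ in $\mathbb Z^3$. It also follows that, modulo rational functions, the class of Hilbert series depends only on the characteristic of $k$ (Corollary~\ref{field}). Some summand is unavoidable, since Hilbert functions are submultiplicative. We do not determine the smallest one.

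The same method describes the error term in the Golod--Shafarevich formula. For every admissible series $f\ge0$ there is a quadratic algebra of global dimension at most three with
$$
A(t)^{-1}=1-st+rt^2-t^3f(t)
$$
(Theorem~\ref{defect}). If $p>0$, no other $f$ occurs (Corollary~\ref{conv}).

In Section~\ref{emb} we answer the second question. Higman's embedding theorem~\cite{Hi} was carried over to ungraded algebras by Belyaev~\cite{Be}; see also~\cite{BO}. Its literal graded analogue is false, since a finitely presented graded algebra over a prime field has a word problem solvable in exponential time. We prove that {\it a finitely generated algebra embeds in a finitely presented one, and then in a quadratic one, if and only if it is presented in linear space} (Theorem~\ref{higman}). Applied to enveloping algebras, the same condition characterizes the finitely generated subalgebras of the rational homotopy Lie algebras of finite complexes (Theorem~\ref{lie}). For Lie algebras that are already finitely presented, an embedding in a quadratic one is due to Blumer~\cite{Bl}.

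In Section~\ref{loc} we deduce that the Poincar\'e series of equicharacteristic local rings, and those of loop spaces of finite complexes, are exactly the admissible series up to rational transformations.

Several devices below are borrowed. Letters that move along a word and record a computation appear in~\cite{An3,LP}. The link between length-preserving rewriting and linear space goes back to Kuroda~\cite{Ku}, and recognizable series to Sch\"utzenberger~\cite{Sc}. The necessity of admissibility rests on the results of~\cite{ABO,BDHM} about matrix rank.

\section{Hilbert series and counting machines}
\label{count}

Sums and products of counting functions are counting functions. So is the characteristic function of a set decidable in linear space. We freely insert deterministic subroutines into a machine, since they do not change the number of its computations.

\begin{definition}
A sequence of integers $(c_n)_{n\ge0}$, or the series $\sum c_nt^n$, is admissible if $|c_n|\le C^{n+1}$ for some $C$, and there is a difference $\gamma$ of two counting functions such that, for all $n\ge 0$ and $j\in\mathbb Z$, we have $c_n\ge j$ iff $\gamma(n,j)=0$ in $k$. Here $n$ is given in unary and $j$ in binary.
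\end{definition}

This notion depends only on $p$. In the usual notation, the set $\{(n,j): c_n\ge j\}$ must lie in $\mathrm{C_=SPACE}(n)$ if $p=0$, and in $\mathrm{Mod}_p\mathrm{SPACE}(n)$ if $p>0$.

Admissibility is preserved by shifting the index, by changing finitely many terms, and by adding an exponentially bounded sequence computable in space $O(n)$. In particular, it is preserved by adding a rational series from $\mathbb Z[[t]]$, because by Fatou's lemma the coefficients of such a series eventually satisfy a monic linear recurrence over $\mathbb Z$.

Let $k_0$ be the prime field of $k$. We use the following known fact.

\begin{quote}
$(*)$ There are two nondeterministic logarithmic space machines, halting on all paths, whose input is an integer matrix $M$ and an integer $j\ge0$, and whose numbers of accepting computations are equal in $k_0$ iff $M$ has rank at most $j$ over $k_0$.
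\end{quote}

For $p=0$ this says that the rank condition lies in $\mathrm{C_=L}$~\cite{ABO}. For $p>0$ it follows since the rank condition lies in $\mathrm{Mod}_p\mathrm L$, a class closed under complements and logarithmic space Turing reductions~\cite{BDHM,HRV}.

\begin{prop}
\label{rank}
Let $M_n$ be matrices of size $2^{O(n)}$ with entries in a fixed finite subset of $k$. Suppose that the size of $M_n$, and any entry specified by its indices, can be found deterministically in space $O(n)$. Then the sequence $-\rk M_n$ is admissible.
\end{prop}

\proof
The entries lie in an extension of finite degree $\nu$ of a rational function field $k_0(y_1,\dots,y_m)$. Replace each entry by its $\nu\times\nu$ matrix in the regular representation, and multiply by a common denominator. The new matrix has rank $\rho=\nu\rk M_n$ and size at most $N=2^{O(n)}$. Its entries belong to a fixed finite set of polynomials with integer coefficients, of degree at most $\delta$, say.

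Put $d=N\delta+1$ and $E=d^m$, and substitute $y_i=y^{d^{i-1}}$. Every minor has degree less than $d$ in each $y_i$. So a nonzero minor becomes a nonzero polynomial in $y$ of degree less than $E$. Hence the Smith form over $k_0[[y]]$ has $\rho$ nonzero entries $y^{e_1},\dots,y^{e_\rho}$, and $\sum e_i<E$.

Reduce modulo $y^E$, and let $M'_n$ be the matrix of the resulting $k_0$--linear map in the monomial bases. Its rank is $\rho E-\sum e_i$. Therefore
$$
\rk M_n\le j\quad\Longleftrightarrow\quad \rk M'_n\le \nu jE .
$$
The matrix $M'_n$ has size $2^{O(n)}$, and its entries are bounded integers computable in space $O(n)$.

For $j<0$ or $j>N$ the answer is immediate. Otherwise run the machines of $(*)$ on $(M'_n,\nu jE)$ without writing this input down: store the position of the input head, and recompute each symbol when it is needed. This takes space $O(n)$.
\qed

We identify a finite alphabet $Z$ with the vector space it spans, and write $Z^n$ for the span of the words of length $n$. Let $F=\fr X$, where $X$ is a finite set of generators of positive degrees. We {\it spell} a generator $x$ of degree $d$ as a word $x_1\dots x_d$ in $d$ new letters of degree one. If $V$ is the set of all these letters, then $F$ becomes a subalgebra of $\fr V$ spanned by a regular language.

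Suppose $I\triangleleft F$ is generated by homogeneous elements $f_1,\dots,f_r$. Introduce symbols $[f_i]$ of degree $\deg f_i$ and spell them too, obtaining an alphabet $Z\supset V$. Define $M_n:Z^n\to Z^n$ by
\begin{equation}
\label{pres}
M_n(u[f_i]v)=uf_iv\qquad (u,v \mbox{ monomials of } F),
\end{equation}
and let $M_n$ kill all other words. Then $\im M_n=I_n$, and $M_n$ satisfies the hypothesis of Proposition~\ref{rank}. Since $F(t)$ is rational, we obtain

\begin{corollary}
\label{nec}
The Hilbert series of a finitely presented algebra is admissible.
\end{corollary}

\section{Recognizable operators}

By an {\it operator} from an alphabet $Y$ to an alphabet $U$ we mean a sequence $D$ of linear maps $D_n:Y^n\to U^n$, $n\ge1$.

\begin{definition}
An operator $D$ is explicit if its matrix entry, as a function of a pair of words, is a $k$--linear combination of counting functions. It is recognizable if there are a finite set $Q$ of states, scalars $\alpha_q,\beta_q$, and a degree-preserving homomorphism $\mu$ from $\fr Y$ to the $Q\times Q$ matrices over $\fr U$ such that
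$$
D(w)=\sum_{q,q'\in Q}\alpha_q\,\mu_{qq'}(w)\,\beta_{q'} .
$$
\end{definition}

Linear combinations of recognizable operators are recognizable: take the disjoint union of the sets of states. So are compositions: apply one homomorphism to the entries of the other.

Suppose a relation between words of equal length is recognized by a deterministic finite automaton reading both words in parallel. Then the operator that sends a word to the sum of all related words is recognizable. Indeed, let $\mu_{qq'}(y)$ be the sum of the letters $u$ for which the pair $(y,u)$ leads from $q$ to $q'$, and let $\alpha,\beta$ indicate the initial and accepting states.

\begin{lemma}
\label{sim}
Let $M$ be an explicit operator on $Z$. There are an alphabet $Y$ and recognizable operators $\iota:Z^n\to Y^n$, $S:Y^n\to Y^n$, $\pi:Y^n\to Z^n$ such that every $S_n$ is nilpotent and
$$
M=\pi(1-S)^{-1}\iota .
$$
\end{lemma}

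\proof
Combine the machines that define $M$ into one machine whose halting states carry weights from $k$. The coefficient of $v$ in $M(u)$ is then the total weight of its computations on the input $(u,v)$.

By tape compression we may assume that the machine has one head and works on $n=|u|$ cells, the first and last of which are marked. Each cell holds a letter of $u$, a letter of $v$ and a work symbol, and only the work symbols change. A configuration is thus a word $c$ of length $n$ in a fixed alphabet $\Gamma$, exactly one letter of which also records the state. The machine always halts, so no computation repeats a configuration. Hence each computation has fewer than $|\Gamma|^n$ steps.

Put $Y=Z\times Z\times\Gamma\times\Gamma$. Read a word of length $n$ in $Y$ as $(u,v,c,\tau)$, where the clock $\tau$ is an integer with $0\le\tau<|\Gamma|^n$, written in base $|\Gamma|$. With $c^0$ the initial configuration, put
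$$
\iota(u)=\sum_v(u,v,c^0,0),\qquad
S(u,v,c,\tau)=\sum (u,v,c',\tau+1).
$$
The second sum runs over the instructions applicable to $c$, and $c'$ is the resulting configuration. This sum is zero if $c$ is not a configuration, if $c$ is halting, or if $\tau+1=|\Gamma|^n$. Let $\pi(u,v,c,\tau)=\lambda v$ if $c$ is a halting configuration of weight $\lambda$, and let $\pi$ kill all other words.

A finite automaton can check that a word is an initial or a halting configuration, that $c'$ arises from $c$ by a given instruction, and that a number is increased by one. So the three operators are recognizable. The clock makes $S_n$ nilpotent on the whole of $Y^n$. Finally, $\pi S^i\iota$ adds up the weights of the computations with $i$ steps.
\qed

\begin{prop}
\label{ker}
Let $(c_n)$ be admissible, with $c_n\ge0$ for $n\ge1$. Then there is a recognizable operator $D$ on some alphabet with $\dim\ker D_n=c_n$ for all $n\ge1$.
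\end{prop}

\proof
Choose an integer $C$ with $c_n\le C^n$ for $n\ge1$, and an alphabet $Z$ of $C$ letters. Let $j(u)\in\{1,\dots,C^n\}$ be the lexicographic number of a word $u$ of length $n$. The diagonal operator
$$
M(u)=\bigl(1-\gamma(n,j(u))\bigr)u
$$
is explicit, and $\dim\ker(1-M_n)=c_n$.

Apply Lemma~\ref{sim}, and put $D=1-S-\iota\pi$ and $\sigma=\pi(1-S)^{-1}$. Then $D=(1-\iota\sigma)(1-S)$, and the second factor is invertible. The maps $\sigma$ and $\iota$ give mutually inverse isomorphisms between $\ker(1-\iota\sigma)$ and $\ker(1-\sigma\iota)=\ker(1-M)$.
\qed

\section{Algebras with prescribed Hilbert series}

Let $D$ be a recognizable operator on $Y$. We add two states, neither of which changes $D_n$ for $n\ge 1$. The first, $q_*$, has $\alpha_{q_*}=1$, $\beta_{q_*}=0$ and $\mu_{q_*q_*}(y)=y$; the other entries of its row and column in $\mu(y)$ are zero. The second has a zero row and column in every $\mu(y)$, and its scalars are chosen so that $D(1):=\sum\alpha_q\beta_q=1$.

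Let $\Lambda$ be the quadratic algebra with generators $Y\cup Q\cup\{b,e\}$ and relations
$$
qy=\sum_{q'}\mu_{qq'}(y)\,q',\qquad qb=\beta_q\,be\qquad(q\in Q,\ y\in Y).
$$
Order the words lexicographically, with the letters of $Q$ largest. The leading words $qy$ and $qb$ do not overlap. So the words that avoid them, called normal, form a basis of $\Lambda$. Moreover, the relations are strongly free, that is, $\Lambda$ has global dimension two~\cite{An1}.

Put $z=\sum\alpha_qq$. For $w\in\fr Y$ we have
\begin{equation}
\label{sweep}
zw\in wq_*+\sum_{q\ne q_*}\fr Y\,q,\qquad zwb=D(w)\,be .
\end{equation}

\begin{theorem}
\label{defect}
Let $f(t)$ be an admissible series with nonnegative coefficients. There is a quadratic algebra $A$ of global dimension at most three such that $\Tor_3^A(k,k)$ has Hilbert series $t^3f(t)$. If $A$ has $s$ generators and $r$ independent relations, then
$$
A(t)^{-1}=1-st+rt^2-t^3f(t).
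$$
\end{theorem}

\proof
The algebra $\fr{x_1,x_2,x_3}/(x_1x_2,x_2x_3)$ has global dimension three, and its $\Tor_3$ has series $t^3$. For $i>0$ the spaces $\Tor_i$ add under free products. So we may assume $f(0)=0$. Take $D$ from Proposition~\ref{ker}, and form $\Lambda$.

First we find the right annihilator of $z$. Write a normal word as $wv$, where $w$ is its longest prefix in the letters $Y$. On the span of the words in which $v$ does not begin with $b$, left multiplication by $z$ is injective, because of the term $wq_*v$ given by~(\ref{sweep}). Its image involves only words whose first letter outside $Y$ lies in $Q$.

The remaining normal words are the words $wbv'$ with $v'$ an arbitrary normal word. They go to $D(w)bev'$, a combination of normal words whose first letter outside $Y$ is $b$. Hence the annihilator is the free module $K\otimes\Lambda$, where $K=\bigoplus_{n\ge1}(\ker D_n)b$. So $N=\Lambda/z\Lambda$ has the minimal resolution
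$$
0\to K\otimes\Lambda(-1)\to\Lambda(-1)\to\Lambda\to N\to0 .
$$

Let $A$ be obtained from $\Lambda$ by adding a generator $a$ of degree one and the relation $az=0$. This is the tensor algebra over $\Lambda$ of the bimodule $\Lambda\otimes N(-1)$. It is therefore free as a left $\Lambda$--module, and
$$
A_+=\Lambda_+A\oplus aA\cong\bigl(\Lambda_+\oplus N(-1)\bigr)\otimes_\Lambda A .
$$
For $i\ge3$ we get
$$
\Tor^A_i(k,k)\cong\Tor^A_{i-1}(A_+,k)\cong\Tor^\Lambda_{i-1}(N,k)(-1).
$$
This is zero for $i>3$. For $i=3$ it is $K(-2)$, whose series is $t^3f(t)$. The last formula is the Euler characteristic of the minimal resolution of $k$.
\qed

To prescribe the Hilbert function itself, we need a supply of monomial algebras.

\begin{lemma}
\label{pad}
Let $d_1,\dots,d_4$ be integers depending on $g$, with $d_n\sim g^{n+1}$ as $g\to\infty$. Put $d_n=d_4g^{n-4}$ for $n>4$. For all large $g$ there is a quadratic monomial algebra whose $n$th component has dimension $d_n$ for every $n\ge1$.
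\end{lemma}

\proof
We must find a directed graph with exactly $d_n$ walks on $n$ vertices. Its vertices will be the generators and its non-edges the relations. The numbers of walks add under disjoint union.

For $x,x'\ge g^2$ define a graph $G(x,x')$ as follows. Start with a core of $g$ vertices and all $g^2$ edges, and split its vertices into two nearly equal parts. Add sources that send $x-g^2$ edges in total to the first part. Add sinks that receive $x'-g^2$ edges in total from the second part. This can be done with $O((x+x')/g)$ new vertices.

Exactly $x$ edges end in the core and exactly $x'$ begin there. So for $n\ge4$ there are $xx'g^{n-4}$ walks on $n$ vertices. No walk on three vertices joins a source to a sink, so there are at most $g(x+x')$ such walks. Thus if $x,x'=O(g^{5/2})$, the number of walks on $n\le3$ vertices is $O(g^{n+1/2})$.

Put $x=\lfloor g^{5/2}/2\rfloor$. Choose $y'\equiv d_4\pmod x$ with $x\le y'<2x$, and define the integer $y$ by $d_4=xy+(x+1)y'$. Both $y$ and $y'$ are positive and of order $g^{5/2}$. The graph $G(x,y)\sqcup G(x+1,y')$ has the right number of walks for all $n\ge4$. For $n\le3$ it leaves deficits asymptotic to $g^{n+1}$.

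Write the deficit for $n=3$ as a sum of at most nine positive cubes. For each cube $m^3$ add three layers of $m$ vertices, with all edges from each layer to the next. As $m=O(g^{4/3})$, this adds $o(g^2)$ vertices and $o(g^3)$ edges. Write the remaining deficit for $n=2$ as a sum of four squares, and add two such layers for each square. This adds $O(g^{3/2})$ vertices. Finish with isolated vertices.
\qed

\begin{theorem}
\label{main}
For a sequence of integers $(c_n)$ the following conditions are equivalent.

(i) The series $\sum c_nt^n$ is the sum of a rational function and the Hilbert series of a finitely presented algebra over $k$.

(ii) For every sufficiently large integer $g$ there is a quadratic algebra $A$ over $k$ with $\dim A_n=g^{n+1}+c_n$ for all $n\ge1$.

(iii) The sequence $(c_n)$ is admissible.
\end{theorem}

\proof
Clearly (ii) implies (i), and (i) implies (iii) by Corollary~\ref{nec}. Assume (iii).

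Choose an integer $C\ge1$ with $|c_{n+3}|\le C^n$ for $n\ge1$. By Proposition~\ref{ker} there is a recognizable operator $D^0$ on an alphabet $Y_0$ with $\dim\ker D^0_n=c_{n+3}+C^n$. Let $Y$ be an alphabet of $g$ letters that contains $Y_0$ and a disjoint set $Y_1$ of $C$ letters. Define $D$ on $Y$ as follows. It equals $D^0$ on words in $Y_0$. It kills the words that begin with a letter of $Y_1$ and contain a letter outside $Y_1$. It fixes all other words. Then
$$
\dim\ker D_n=(c_{n+3}+C^n)+(Cg^{n-1}-C^n)=c_{n+3}+Cg^{n-1}.
$$
This operator is recognizable, with a set of states $Q$ independent of $g$.

Form $\Lambda$. Let $\Lambda'$ be its quotient by all products of two generators other than those of the types
$$
YY,\quad YQ,\quad Yb,\quad QY,\quad Qb,\quad be .
$$
Apart from the overlaps between two monomial relations, the overlaps are $xqy$ and $xqb$ with $x\in Q\cup\{b,e\}$, $qye$, and $qbx$ with $x\ne e$. Each of them reduces to zero in both ways. So the relations form a Gr\"obner basis, and for $n\ge2$
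$$
\Lambda'_n=Y^n\oplus Y^{n-1}Q\oplus Y^{n-1}b\oplus Y^{n-2}be .
$$
This space has dimension $\kappa g^{n-2}$, where $\kappa=g^2+(|Q|+1)g+1$.

Add a generator $a$, with the relations $az=0$ and $xa=0$ for every generator $x$, including $a$. We get a quadratic algebra
$$
A'=\Lambda'\oplus a\,(\Lambda'/z\Lambda').
$$
Let $n\ge4$. By~(\ref{sweep}), $z$ kills $Y^{n-3}Q$ and $Y^{n-4}be$, it is injective on $Y^{n-2}$, and
$$
(z\Lambda')_{n-1}=zY^{n-2}\oplus(\im D_{n-3})\,be .
$$
Therefore
\begin{align*}
\dim A'_n&=\kappa g^{n-2}+\kappa g^{n-3}-g^{n-2}-(g^{n-3}-\dim\ker D_{n-3})\\
&=\bigl((\kappa-1)(g+1)g+C\bigr)g^{n-4}+c_n .
\end{align*}

Put $d_n=g^{n+1}+c_n-\dim A'_n$. The formula shows that $d_n=d_4g^{n-4}$ for $n\ge4$. Since $A'$ has $g+O(1)$ generators, $d_n\sim g^{n+1}$ for $1\le n\le4$. Let $A''$ be the algebra given by Lemma~\ref{pad}. Then $A=k\oplus A'_+\oplus A''_+$, with $A'_+A''_+=A''_+A'_+=0$, is quadratic and satisfies (ii).
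\qed

\begin{corollary}
\label{field}
Let $B$ be a finitely presented algebra over $k$. For all large $g$ there is a quadratic algebra over the prime field $k_0$ with Hilbert function $g^{n+1}+\dim B_n$, $n\ge1$. If $p>0$, there is also one with Hilbert function $g^{n+1}-\dim B_n$, and the admissible series form an additive group.
\end{corollary}

\proof
The first claim holds because admissibility depends only on $p$. Sums of admissible series are admissible, by Theorem~\ref{main} and the construction $k\oplus A'_+\oplus A''_+$. Now let $p>0$. The condition $-c_n\ge j$ is the negation of $c_n\ge1-j$. So it is equivalent to the vanishing of $1-\gamma(n,1-j)^{p-1}$ in $k$, and $(-c_n)$ is admissible whenever $(c_n)$ is.
\qed

\begin{corollary}
\label{conv}
Let $p>0$. A series $t^3f(t)$ is the Hilbert series of $\Tor_3^A(k,k)$ for a quadratic algebra $A$ of global dimension at most three iff $f$ is admissible and has nonnegative coefficients.
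\end{corollary}

\proof
Let $A=F/I$ and $P=F_+$. By Govorov's formula~\cite{Go2},
$$
\Tor_3^A(k,k)\cong(PI\cap IP)/(PIP+I^2).
$$
Its Hilbert series is a signed sum of those of $PI$, $IP$, $PI+IP$ and $PIP+I^2$. Each of these spaces is spanned by products of monomials with one or two defining relations. So Proposition~\ref{rank} applies to each, as in~(\ref{pres}), and $f$ is admissible by Corollary~\ref{field}. The converse is Theorem~\ref{defect}.
\qed

\remark
For $p=0$ we do not know whether the negative of an admissible sequence is admissible. This does not affect Theorem~\ref{main}.

\section{Subalgebras: a graded embedding theorem}
\label{emb}

Let $B=F/I$, where $F=\fr X$ and $X$ is a finite set of homogeneous generators, linearly independent in $B$. As in Section~\ref{count}, we regard $F$ as a subalgebra of $\fr V$.

\begin{definition}
The algebra $B$ is presented in linear space if there is an explicit operator $M$ on an alphabet $Z\supset V$ such that $I$ is generated by the spaces $J_n=F_n\cap\im M_n$.
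\end{definition}

In other words, the relations are what remains of an explicit linear system after the auxiliary unknowns have been eliminated. The simplest case is a list of $2^{O(n)}$ relations in each degree $n$, with coefficients from a finite set, in which any coefficient can be computed in space $O(n)$. The proof below also shows that the choice of $X$ does not matter.

\begin{theorem}
\label{higman}
For a finitely generated algebra $B$ the following conditions are equivalent.

(i) $B$ embeds in a finitely presented algebra.

(ii) $B$ embeds in a quadratic algebra.

(iii) $B$ is presented in linear space.
\end{theorem}

\proof
Clearly (ii) implies (i). If $B$ lies in a finitely presented algebra, choose a finite presentation of the latter whose generators include $X$. The operator~(\ref{pres}) for this presentation is explicit, and $F_n\cap\im M_n=I_n$. So (i) implies (iii).

Assume (iii), and note that $J_1=0$. We construct homomorphisms $B\to B'\to B''\to A$ with $A$ quadratic. To prove that each is injective, we exhibit an ungraded left module over its target that contains the regular module of its source. In these modules, every action that is not specified is zero.

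\medskip
{\it Step 1: generators of degree one.}
Let $B'=\fr V/(J)$, where $J=\bigoplus J_n$. For each $x\in X$ of degree $d$ take copies $E_{x,1},\dots,E_{x,d-1}$ of $B$, and put $E_{x,0}=E_{x,d}=B$. Consider the direct sum of $B$ and all the copies. Let $x_i$ map $E_{x,i}$ to $E_{x,i-1}$, by the identity if $i>1$ and by left multiplication by $x$ if $i=1$. Then $x_1\dots x_d$ acts on $B$ as $x$ and kills the other summands. So $J$ acts as zero, and $B\subset B'$.

\medskip
{\it Step 2: recognizable relations.}
Write $M=\pi(1-S)^{-1}\iota$ as in Lemma~\ref{sim}. Let $P$ be the projection of $V^n$ onto $F_n$ along the remaining words; it is recognizable. Let $W$ be the disjoint union of $V$, $Z$ and $Y$. Define a recognizable operator $D$ on $W$ by
$$
D(v,u,y)=\bigl(v-Pv,\ v-\pi y,\ (1-S)y-\iota u\bigr)
$$
on $V^n\oplus Z^n\oplus Y^n$, and by zero on the mixed words. Let $\varphi:\fr W\to\fr V$ be the homomorphism that fixes the first alphabet and kills the other two. Then
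$$
\varphi(\ker D_n)=J_n .
$$
Hence there is a linear map $\theta:\fr W_{\ge2}\to B'$ such that $\theta(D(w))$ is the image of $\varphi(w)$ in $B'$ for all $w\in\fr W_{\ge2}$.

Let $U$ consist of $V$ and three new copies $W',W'',W'''$ of $W$. For a word $w=w_1\dots w_n$ with $n\ge2$ put
$$
\widetilde w=w'_1w''_2\dots w''_{n-1}w'''_n,
$$
and put $\widetilde w=0$ if $n=1$. The operator $\Psi(w)=\varphi(w)-\widetilde{D(w)}$ from $W$ to $U$ is recognizable. Let
$$
B''=\fr U/\bigl(\Psi(w):|w|\ge2\bigr).
$$
Taking $w\in\ker D$, we see that $J$ vanishes in $B''$. This gives a map $B'\to B''$.

Consider $B'\oplus(\fr W_+\otimes B')$. Let $V$ act on the first summand by left multiplication. For a letter $w\in W$, a nonempty word $v$ and $m\in B'$, put
$$
w'''m=w\otimes m,\qquad w''(v\otimes m)=wv\otimes m,\qquad w'(v\otimes m)=\theta(wv)\,m .
$$
For a word $v$ of length at least two, $\widetilde v$ acts on $B'$ as $\theta(v)$ and kills the second summand. So every relation of $B''$ acts as zero, and $B'\subset B''$.

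\medskip
{\it Step 3: finitely many relations.}
Let $Q,\mu,\alpha,\beta$ define $\Psi$. The algebra $A$ is generated by $U$, by new letters $\hat w,\bar w$ for $w\in W$, and by letters $h(u,q)$ for $u\in U$, $q\in Q$. All of them have degree one, and $h$ is extended linearly in $u$. For $u\in U$, $q\in Q$ and $w\in W$ the relations are
\begin{align*}
h(u,q)\,\hat w&=\sum_{q'}u\,h(\mu_{qq'}(w),q'),\\
h(u,q)\,\bar w&=\sum_{q'}u\,\mu_{qq'}(w)\,\beta_{q'},\\
0&=\sum_{q,q'}\alpha_q\,h(\mu_{qq'}(w),q').
\end{align*}
Multiply the third relation for $w_1$ on the right by $\hat w_2\dots\hat w_{n-1}\bar w_n$. The first two relations turn the result into $\Psi(w_1\dots w_n)=0$. This gives a map $B''\to A$.

Consider $B''\oplus(\fr W_+\otimes B'')$. Let $U$ act on the first summand by left multiplication, and put
$$
\bar w\,m=w\otimes m,\qquad \hat w(v\otimes m)=wv\otimes m,
$$
$$
h(u,q)(v\otimes m)=\sum_{q'}u\,\mu_{qq'}(v)\,\beta_{q'}\,m .
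$$
The first relation holds because $\mu(wv)=\mu(w)\mu(v)$, and the second holds by definition. The right side of the third sends $v\otimes m$ to $\Psi(wv)m=0$. Thus $B''\subset A$. After the linear relations are used to eliminate generators, $A$ is quadratic.
\qed

As for groups, we obtain a universal object.

\begin{corollary}
Over a prime field there is a single quadratic algebra that contains every finitely presented algebra, after the degrees of the latter are multiplied by a suitable positive integer.
\end{corollary}

\proof
By Theorem~\ref{higman} it suffices to embed the quadratic algebras. Record each quadratic presentation with integer coefficients as a binary word $\omega$, giving the number $s$ of generators in unary and listing all coefficients. Encode its $i$th generator $x_i$ by the word $[\,\omega\,\#\,0^{i-1}10^{s-i}\,]$. Let $B$ be generated by the five letters $[\,,\ ]\,,\ \#,\ 0,\ 1$, subject to the encoded relations of all presentations. An integer written in binary in the input is a difference of counting functions. So $B$ is presented in linear space, and it embeds in a quadratic algebra.

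Fix $\omega$, and let $A$ be the algebra it presents. Consider $A\oplus(\fr{\#,0,1}\otimes A)$. Let $]$ send $m\in A$ to $1\otimes m$, and let $\#,0,1$ act on the second summand by concatenation. Let $[$ send $v\otimes m$ to $x_im$ if $[v]$ encodes the generator $x_i$ of $\omega$, and to zero otherwise. All other actions are zero. This is a $B$--module, so the encoding embeds $A$ in $B$.
\qed

Now let $k=\mathbb Q$. Lie algebras are positively graded and obey the sign rule, and $\LL(X)$ denotes a free one. For a finite simply connected complex $\mathcal X$, the algebra $H_*(\Omega\mathcal X;\mathbb Q)$ is the enveloping algebra of $\pi_*(\Omega\mathcal X)\otimes\mathbb Q$. Every differential Lie algebra that is free on finitely many generators has homology $\pi_*(\Omega\mathcal X)\otimes\mathbb Q$ for some such $\mathcal X$ \cite[\S\S21, 24]{FHT}.

Over any field, $H_*(\Omega\mathcal X;k)$ is the homology of a differential algebra $(\fr{X'},d)$, where $X'$ is a finite set of generators of positive degrees and $d$ has no constant terms~\cite{AH}. Every letter occurring in $dx$ has smaller degree than $x$. So a word and a monomial of its differential first differ at the letter that was differentiated. Each nonzero matrix entry of $d$ is therefore, up to sign, a single coefficient of some $dx$, and $d$ satisfies the hypothesis of Proposition~\ref{rank}.

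\begin{theorem}
\label{lie}
For a finitely generated Lie algebra $L$ over $\mathbb Q$ the following conditions are equivalent.

(i) $L$ embeds in $\pi_*(\Omega\mathcal X)\otimes\mathbb Q$ for a finite simply connected complex $\mathcal X$.

(ii) $L$ embeds in a finitely presented graded Lie algebra.

(iii) The enveloping algebra $UL$ is presented in linear space.
\end{theorem}

\proof
Let $X$ be a minimal homogeneous generating set of $L$.

$(i)\Rightarrow(iii)$. We have $UL\subset H(\fr{X'},d)$. For each $x\in X$ choose a representing cycle $z_x$, and adjoin generators $x,\bar x$ with $dx=0$ and $d\bar x=x-z_x$. The homology does not change. Now the relations of $UL$ in degree $n$ form the space $\fr X_n\cap\im d$. Spell the monomials of degree $n+1$, and merge their last two letters into one new letter. Then $d$ becomes an explicit operator.

$(ii)\Rightarrow(i)$. Let $G=\LL(X')/(r_1,\dots,r_m)$. Adjoin generators $e_i$ with $de_i=r_i$, and put $dX'=0$. The homology is graded by the number of letters $e_i$, and its part of weight zero is $G$.

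$(iii)\Rightarrow(ii)$. We use an HNN construction, as in~\cite{LS}. By Theorem~\ref{higman}, $UL$ lies in a finitely presented algebra $A$. Choose a finite homogeneous generating set $X'\supset X$ of $A$.

Regard $A_+$ as a Lie algebra. The product $A_+\times A_+$ acts on $A$ by
$$
(u,v)m=um-(-1)^{|v||m|}mv .
$$
Thus the diagonal element $\Delta v=(v,v)$ acts as $[v,\cdot\,]$. Let $M$ be $A_{\ge2}$ with its degrees lowered by one. We write its elements as $m^-$, so that $\xi\cdot m^-=(-1)^{|\xi|}(\xi m)^-$.

Put $\mathfrak g=\LL(X')\times\LL(X')$. The $\mathfrak g$--module $A$ is finitely presented. The finite-dimensional module $A/A_{\ge2}$ has a resolution by finitely generated free modules, because the trivial module has one. Hence $M$ is finitely presented over $\mathfrak g$. So $\mathfrak g\ltimes\LL(M)$ is finitely presented, by the generators and relations of $\mathfrak g$ and of $M$.

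Let $G$ be obtained from $\mathfrak g\ltimes\LL(M)$ by adding a generator $\tau$ of degree one and the relations
$$
[\tau,\Delta x]=0\quad(x\in X),\qquad [\tau,u^-]=\Delta u .
$$
Here $u$ runs over a finite set that generates the ideal $\LL(X)_{\ge2}$ of $\LL(X)$, and $u^-$ refers to the image of $u$ in $A$. If $[\tau,v^-]=\Delta v$ and $x\in X$, then
\begin{equation}
\label{jac}
[\tau,[x,v]^-]=(-1)^{|x|}[\tau,[\Delta x,v^-]]=[\Delta x,[\tau,v^-]]=\Delta[x,v].
\end{equation}
So $[\tau,v^-]=\Delta v$ in $G$ for all $v\in\LL(X)_{\ge2}$. If $v$ is a relation of $L$, then $v^-=0$, and hence $\Delta v=0$ in $G$. Thus $\Delta$ induces a homomorphism $L\to G$.

It remains to prove that this map is injective. The Lie algebra $G_0=(A_+\times A_+)\ltimes\LL(M)$ contains
$$
H=\Delta L\ltimes\LL(L_{\ge2}^-).
$$
The formulas $\delta(\Delta L)=0$ and $\delta(v^-)=\Delta v$ define a derivation of $H$ of degree one; the required compatibility is the computation~(\ref{jac}). Put $G_1=\LL(\tau)\ltimes H$, with $\tau$ acting as $\delta$.

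By the Poincar\'e--Birkhoff--Witt theorem, $UG_0$ and $UG_1$ are free over $UH$ on both sides, with bases containing $1$. Such rings embed in their coproduct over $UH$~\cite{Co}. So $G_0$ embeds in the amalgamated product $G_0*_HG_1$. The relations of $G$ hold in this product, and the composite $L\to G\to G_0*_HG_1$ is the inclusion of $\Delta L$.
\qed

\section{Which series come from local rings and loop spaces?}
\label{loc}

Here $k$ is again arbitrary. For a commutative noetherian local ring $(R,\mathfrak m)$ with residue field $k$, and for a finite simply connected complex $\mathcal X$, put
$$
P_R(t)=\sum\dim\Tor^R_n(k,k)\,t^n,\qquad
P_{\mathcal X}(t)=\sum\dim H_n(\Omega\mathcal X;k)\,t^n .
$$
Two series $f,f'$ are {\it rationally related} if $f'=(a+bf)/(c+df)$ for some $a,b,c,d\in\mathbb Z[t]$ with $ad\ne bc$. This is an equivalence relation.

\begin{theorem}
\label{poinc}
For $f\in\mathbb Z[[t]]$ the following conditions are equivalent.

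(i) $f$ is rationally related to an admissible series.

(ii) $f$ is rationally related to $P_R$ for a local ring $R$ that contains a field and has residue field $k$.

(iii) $f$ is rationally related to $P_{\mathcal X}$ for a finite simply connected complex $\mathcal X$.

One can take $\mathfrak m^3=0$ in (ii) and $\dim\mathcal X\le4$ in (iii).
\end{theorem}

The passage between Poincar\'e series and Hilbert series is known~\cite{AG,Ja}. We recall it in order to combine it with Theorem~\ref{main}.

\medskip
\proof
$(iii)\Rightarrow(i)$. In the differential algebra $(\fr{X'},d)$ of the previous section,
$$
\dim H_n=\dim\fr{X'}_n-\rk(d_n\oplus d_{n+1}).
$$
So $P_{\mathcal X}$ is itself admissible, by Proposition~\ref{rank}.

$(ii)\Rightarrow(i)$. By Levin's theorem~\cite{Le}, $P_R^{-1}-P_{R/\mathfrak m^l}^{-1}$ is rational for large $l$. So we may assume that $R$ is artinian, and then it is a finite-dimensional $k$--algebra. Compute $\Tor^R(k,k)$ from the bar complex, whose terms are $\mathfrak m^{\otimes n}$. Use a basis of $\mathfrak m$ adapted to its powers. Then a word and a monomial of its differential first differ at the place of multiplication, so the nonzero matrix entries are structure constants up to sign. Again Proposition~\ref{rank} applies.

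$(i)\Rightarrow(ii),(iii)$. By Theorem~\ref{main}, $f$ is rationally related to $A(t)$ for a quadratic algebra $A$ defined over $k_0$. Let $s=\dim A_1$. The graded tensor product $\mathcal U=\fr{A_1}\otimes\fr{A_1}$ is a Hopf algebra with primitive generators. It acts on $A_+$: a generator $x$ of the first factor acts by $m\mapsto xm$, and one of the second factor by $m\mapsto(-1)^{|m|}mx$. This module is generated by $A_1$ and has relations of degree two.

Let $H$ be the smash product of the tensor algebra $\fr{A_+}$ with $\mathcal U$. It has $3s$ generators of degree one. Its relations are those of $\mathcal U$ and those of the module $A_+$, so they are integer combinations of graded commutators $xy+yx$ of generators. Choose a basis of these relations, with $\rho$ elements. We have
$$
H(t)^{-1}=(1-st)^2\,(2-A(t)).
$$

Let $R=k\oplus R_1\oplus R_2$, where $R_1\otimes R_1\to R_2$ is dual to the inclusion of the relations of $H$ in $H_1\otimes H_1$. The relations are symmetric tensors, so $R$ is commutative. Let $\mathcal X$ be a wedge of $3s$ two-spheres, with $\rho$ four-cells attached along the corresponding combinations of Whitehead products. The formulas of L\"ofwall~\cite{Lo} and of Lemaire and Roos (see~\cite{Ro,An2}) give
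\begin{align*}
P_R(t)^{-1}&=(1+t^{-1})H(t)^{-1}-t^{-1}(1-3st+\rho t^2),\\
P_{\mathcal X}(t)^{-1}&=(1+t)H(t)^{-1}-t\,(1-3st+\rho t^2).
\end{align*}
Both series are rationally related to $A(t)$, and hence to $f$.
\qed

\remark
Condition (i) depends only on the characteristic. For instance, the Poincar\'e series of any complex analytic singularity is rationally related to that of a finite-dimensional local $\mathbb Q$--algebra with residue field $\mathbb Q$, and to the rational loop space series of a finite four-dimensional complex.

\end{document}
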